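\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm1}{Theorem~1}
\newtheorem*{thm2}{Theorem~2}
\newtheorem*{thm3}{Theorem~3}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Con}{\operatorname{Con}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pt}{\operatorname{Pt}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Thick}{\operatorname{Thick}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
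\newcommand{\smatrix}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\def\C{\mathcal C}
\def\calP{\mathcal P}
\def\Q{\mathcal Q}
\def\calS{\mathcal S}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\bfA{\mathbf A}
\def\bfC{\mathbf C}
\def\bfV{\mathbf V}
\def\Si{\Sigma}

\title{Realising the centre of a lattice of thick subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a theorem of Krause, the central thick subcategories of an
  essentially small triangulated category form a spatial frame. We
  sharpen this theorem in two ways and prove converses. In particular,
  a Hausdorff space is a central spectrum precisely when it is
  compactly generated. We also show that every algebraic lattice is a
  lattice of thick subcategories, which answers a question of Gratz and
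  Stevenson. When such a lattice has countably many compact elements,
  a gluing property characterises the elements that can be central.
\end{abstract}

\maketitle

\section{Introduction}

A theory of support attaches a space to a triangulated category, and
one would like to know which spaces to expect. For tensor triangulated
categories the answer is the class of spectral spaces
\cite{Ba2005,BKS2007,Ho1969,Th1997}. In this work we ask the same
question for Krause's central support \cite{Kr2023}, which needs no
tensor product, and for the lattice from which it is built.

Let $\T$ be an essentially small triangulated category and
$\Thick\T$ its lattice of thick subcategories. Two elements $\U,\V$
\emph{commute} if all morphisms from $\U$ to $\V$ and from $\V$ to $\U$
factor through objects of $\U\wedge\V$. Let $T\subseteq\Thick\T$ be a
sublattice that contains $0$ and $\T$ and is closed under arbitrary
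joins. Its \emph{centre} $Z(T)$ consists of the elements of $T$ that
commute with all others. The main result of \cite{Kr2023} says that
$Z(T)$ is closed under finite meets and arbitrary joins, that it is a
spatial frame, and that its elements give Mayer--Vietoris sequences for
morphisms. We call the space of points of $Z(\Thick\T)$ the
\emph{central spectrum} of $\T$.

Our first result (Propositions~\ref{pr:gluing} and \ref{pr:compact})
adds a Mayer--Vietoris property for subcategories, and it restricts the
frames that can occur. Recall that a complete lattice is
\emph{algebraic} if each element is a join of compact ones.

\begin{thm1}
  Let $T\subseteq\Thick\T$ be a sublattice as above.
  \begin{enumerate}
  \item Each $\U\in Z(T)$ is a \emph{gluing element} of $T$. This means
    that for all $\V\in T$ the following square of intervals in $T$ is
    cartesian.
    \[\begin{tikzcd}
        {[\U\wedge\V,\T]}\arrow[r,"-\vee\U"]\arrow[d,"-\vee\V"']&
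        {[\U,\T]}\arrow[d,"-\vee\V"]\\
        {[\V,\T]}\arrow[r,"-\vee\U"]&{[\U\vee\V,\T]}
      \end{tikzcd}\]
  \item Suppose that $T$ is algebraic, for instance $T=\Thick\T$. Then
    $Z(T)$ is the frame of open subsets of a space which is the colimit
    of a directed family of quasi-compact subspaces.
  \end{enumerate}
\end{thm1}

Each part has a converse. We call a space \emph{compactly generated} if
it is a quotient of a disjoint union of compact Hausdorff spaces. The
converse of the second part is Theorem~\ref{th:spaces} together with
Corollary~\ref{co:Hausdorff}.

\begin{thm2}
  The frame of open subsets of any compactly generated space is
  isomorphic to $Z(\Thick\T)$ for some $\T$. A Hausdorff space is a
  central spectrum if and only if it is compactly generated.
\end{thm2}

Thus all metric spaces and all CW complexes are central spectra, while
there are spatial frames that are not of the form $Z(\Thick\T)$.

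A converse of the first part requires a category with a prescribed
lattice of thick subcategories. Gratz and Stevenson asked which lattices
occur \cite[Question~8.1.1]{GS2022}. The next result
(Theorems~\ref{th:lattices}, \ref{th:central} and \ref{th:aleph}) gives
the complete answer. A \emph{realisation} of a lattice $L$ is an
essentially small triangulated category $\T$ together with an
isomorphism $L\cong\Thick\T$.

\begin{thm3}
  \begin{enumerate}
  \item A lattice has a realisation if and only if it is algebraic.
  \item Let $L$ be an algebraic lattice with countably many compact
    elements. A countable subset of $L$ is central in some realisation
    if and only if it consists of gluing elements.
  \item There is a distributive algebraic lattice with $\aleph_2$
    compact elements such that every realisation contains a pair of
    thick subcategories that do not commute.
  \end{enumerate}
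\end{thm3}

In a distributive lattice all elements are gluing elements. So (3) shows
that (2) becomes false when the countability assumptions are dropped.
In Theorem~2 one might hope to drop the Hausdorff assumption, but this
fails as well. The frames $Z(\Thick\T)$ form a class lying strictly
between those given by compactly generated spaces and those allowed by
Theorem~1; see \S\ref{se:examples}. We do not have an exact description
of this class.

The factorisation condition for a pair of subcategories goes back to
Verdier \cite[II.2.3]{Ve1997} and was used by Rouquier
\cite[\S5]{Ro2008}; a recent account of the centre is \cite{Kr2026}.
Previously realised lattices include all coherent frames, via perfect
complexes over commutative rings \cite{Ho1969,Th1997}, and lattices of
non-crossing partitions \cite{IT2009}. Further examples are in
\cite{GS2022,GS2026}. Theorem~3(1) is an analogue of the
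Gr\"atzer--Schmidt theorem on congruence lattices \cite{GrS1963}. From
J\'onsson \cite{Jo1953} and Pudl\'ak \cite{Pu1976} we borrow the plan of
enlarging a structure step by step while preserving a lattice valued
distance. The new ingredient is Proposition~\ref{pr:triangle}, which
adjoins an exact triangle without changing supports. Theorem~3(3) adapts
a method of Wehrung \cite{We1998} and of Plo\v{s}\v{c}ica, T\r{u}ma and
Wehrung \cite{PTW1998}.

We prove Theorem~1 in \S\ref{se:centre} and Theorem~2 in
\S\ref{se:spaces}. The construction of categories with a given lattice
occupies \S\ref{se:lattices}, and in \S\ref{se:central} it is refined so
as to control the centre. The examples in \S\ref{se:examples} mark the
limits of the first two theorems.

\section{Two properties of the centre}\label{se:centre}

Fix an essentially small triangulated category $\T$. Sublattices of
$\Thick\T$ are assumed to contain $0$ and $\T$ and to be closed under
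arbitrary joins. We use two results of Krause.
\begin{enumerate}
\item[(K1)] If $\U,\V$ commute, then
  $\Hom_{\T/(\U\wedge\V)}(X,V)\to\Hom_{\T/\U}(X,V)$ is bijective for all
  $X\in\T$ and $V\in\V$ \cite[Lemma~3.1]{Kr2023}.
\item[(K2)] The centre of a sublattice of $\Thick\T$ is again a
  sublattice, and it is a spatial frame \cite[Theorem~5.2]{Kr2023}.
\end{enumerate}

\subsection*{Commuting subcategories}

The first lemma spells out the Noether isomorphism that is noted after
\cite[Lemma~3.1]{Kr2023}. The second is a variant of
\cite[Proposition~3.11]{Kr2023}.

\begin{lem}\label{le:noether}
  Let $\U,\V\in\Thick\T$ commute.
  \begin{enumerate}
  \item The map $\W\mapsto\W\vee\U$ is a bijection
    $[\U\wedge\V,\V]\to[\U,\U\vee\V]$, with inverse
    $\W\mapsto\W\wedge\V$.
  \item For each $X\in\U\vee\V$ there is an exact triangle
    $U\to X\oplus\Si X\to V\to\Si U$ with $U\in\U$ and $V\in\V$.
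  \end{enumerate}
\end{lem}
\begin{proof}
  The functor $\V/(\U\wedge\V)\to(\U\vee\V)/\U$ is fully faithful by
  (K1), and its image generates the target as a thick subcategory. So it
  is an equivalence up to direct summands. Such a functor induces a
  bijection between thick subcategories, which gives (1). Its essential
  image contains $X\oplus\Si X$ for every $X$, so there is an
  isomorphism $X\oplus\Si X\to V'$ in $\T/\U$ with $V'\in\V$. By (K1)
  it is represented by a fraction $X\oplus\Si X\to V\leftarrow V'$ whose
  second morphism has its cone in $\U\wedge\V$. Then $V\in\V$, and the
  first morphism has its cone in $\U$.
\end{proof}

\begin{lem}\label{le:distributive}
  If $\U$ commutes with each member of a family $(\V_i)$, then
  \[\U\wedge\bigvee_i\V_i=\bigvee_i(\U\wedge\V_i).\]
\end{lem}
\begin{proof}
  Let $\calS$ be the right hand side. The objects $X$ satisfying
  $\Hom_{\T/\calS}(U,X)=0$ for all $U\in\U$ form a thick subcategory. It
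  contains each $\V_i$, because a morphism $U\to X$ in $\T/\calS$ is a
  fraction $U\leftarrow U'\to X$ with $U'\in\U$. Hence each object of
  the left hand side vanishes in $\T/\calS$. The other inclusion is
  clear.
\end{proof}

\subsection*{Gluing}

\begin{defn}
  Elements $a,b$ of a complete lattice form a \emph{gluing pair} if the
  map
  \begin{equation}\label{eq:gluing}
    [a\wedge b,1]\lto\{(x,y)\in[a,1]\times[b,1]\mid x\vee b=y\vee a\},
    \quad z\mapsto(z\vee a,z\vee b),
  \end{equation}
  is bijective. We call $a$ a \emph{gluing element} if this holds for
  all $b$.
\end{defn}

The map \eqref{eq:gluing} preserves binary joins, so it is an
isomorphism of posets once it is bijective. In a distributive lattice
the assignment $(x,y)\mapsto x\wedge y$ is always an inverse.

\begin{prop}\label{pr:gluing}
  Let $T\subseteq\Thick\T$ be a sublattice. Each $\U\in Z(T)$ is a
  gluing element of $T$.
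\end{prop}
\begin{proof}
  Fix $\V\in T$. Let $\W\in T$ contain $\U\wedge\V$ and set
  $\V'=\W\vee\V$. Lemma~\ref{le:distributive} gives
  $\U\wedge\V'\subseteq\W\subseteq\V'$. Thus
  $\W=(\W\vee\U)\wedge(\W\vee\V)$ by Lemma~\ref{le:noether} for the pair
  $\U,\V'$. This proves injectivity.

  Now let $\X\supseteq\U$ and $\Y\supseteq\V$ be elements of $T$ with
  $\X\vee\V=\Y\vee\U$, and set $\W=\X\wedge\Y$. We apply
  Lemma~\ref{le:noether} to the pair $\U,\Y$. As $\X$ lies in
  $[\U,\U\vee\Y]$, we get $\W\vee\U=\X$. The element $\W\vee\V$ lies in
  $[\U\wedge\Y,\Y]$, and its join with $\U$ equals $\X\vee\V=\Y\vee\U$.
  Hence $\W\vee\V=\Y$.
\end{proof}

\subsection*{Compact generation}

We write $\Omega S$ for the frame of open subsets of a space $S$, and
$\Pt F$ for the space of points of a frame $F$. The lattice $\Thick\T$
is algebraic, its compact elements being the subcategories $\thick X$
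with $X\in\T$.

\begin{prop}\label{pr:compact}
  Let $T\subseteq\Thick\T$ be a sublattice which is algebraic. There is
  a directed family of quasi-compact subspaces $S_\C\subseteq\Pt Z(T)$
  whose union $S$ has the following properties.
  \begin{enumerate}
  \item The canonical map $Z(T)\to\Omega S$ is an isomorphism.
  \item A subset $O\subseteq S$ is open if $O\cap S_\C$ is open in
    $S_\C$ for all $\C$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $\C$ run through the compact elements of $T$. They form a directed
  set with union $\T$. The map $\U\mapsto\U\wedge\C$ on $Z(T)$ preserves
  finite meets, and arbitrary joins by Lemma~\ref{le:distributive}. Its
  image $F_\C$ is a sublattice of $\Thick\C$ in which any two elements
  commute. So $F_\C$ is a spatial frame by (K2). The surjection
  $Z(T)\to F_\C$ identifies $S_\C:=\Pt F_\C$ with a subspace of
  $\Pt Z(T)$, and the open set given by $\U\in Z(T)$ meets $S_\C$ in the
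  open set given by $\U\wedge\C$. The space $S_\C$ is quasi-compact
  since the top element $\C$ of $F_\C$ is compact. An inclusion
  $\C\subseteq\C'$ implies $S_\C\subseteq S_{\C'}$.

  The map in (1) is surjective because $S$ is a subspace of $\Pt Z(T)$.
  It is injective because $\U=\bigcup_\C(\U\wedge\C)$.

  For (2) let $\U_\C\in F_\C$ correspond to $O\cap S_\C$. Then
  $\U_{\C'}\wedge\C=\U_\C$ whenever $\C\subseteq\C'$. Thus
  $\U=\bigcup_\C\U_\C$ belongs to $T$ and satisfies $\U\wedge\C=\U_\C$.
  We claim that $\U$ is central. Consider a morphism, in either
  direction, between objects of $\U$ and of some $\V\in T$. Choose $\C$
  containing both objects, and choose $\U'\in Z(T)$ with
  $\U'\wedge\C=\U_\C$. The morphism factors through
  $\U'\wedge(\V\wedge\C)\subseteq\U\wedge\V$, which proves the claim.
  The open subset of $S$ given by $\U$ agrees with $O$ on each $S_\C$,
  so it equals $O$.
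\end{proof}

\section{Central spectra}\label{se:spaces}

Fix a field $k$ and a compactly generated space $S$. We realise
$\Omega S$ using complexes over a triangular matrix ring.

\subsection*{A ring attached to a space}

Any compact Hausdorff space is a quotient of a profinite set, namely of
the Stone--\v{C}ech compactification of its underlying set. So there is
a quotient map $\pi\colon\tilde S\to S$ where $\tilde S$ is a disjoint
union of profinite sets. Let $R$ be the ring of locally constant
functions $\tilde S\to k$ with compact support. For a compact open
$K\subseteq\tilde S$ let $e_K\in R$ be its characteristic function. Let
$M$ be the vector space with a basis of symbols $m_{y,z}$, one for each
pair $y,z\in\tilde S$ with $\pi y=\pi z$. It is a bimodule via
$r\,m_{y,z}\,r'=r(y)r'(z)m_{y,z}$. Set
\[\Lambda=\smatrix{R&M\\0&R},\qquad
  P_K=\smatrix{e_K&0\\0&0}\Lambda,\qquad
  Q_K=\smatrix{0&0\\0&e_K}\Lambda.\]
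Let $\T$ be the homotopy category of bounded complexes whose terms are
finite direct sums of modules $P_K$ and $Q_K$. Morphisms between such
sums are matrices over $\Lambda$.

For $\pi y=\pi z$ we have a ring homomorphism
$\Lambda\to\smatrix{k&k\\0&k}$. It evaluates the diagonal entries at $y$
and $z$, respectively, and takes the coefficient of $m_{y,z}$. The
induced exact functor on $\T$ is denoted by $\varepsilon_{y,z}$. It
annihilates $P_K$ precisely when $y\notin K$, and $Q_K$ precisely when
$z\notin K$. For $y\in K$ and $z\in K'$ it does not annihilate the
morphism $m_{y,z}\colon Q_{K'}\to P_K$.

For an open subset $O\subseteq S$ set
\[\T_O:=\thick\{P_K,Q_K\mid K\subseteq\pi^{-1}O\}.\]

\begin{lem}\label{le:open-central}
  The subcategory $\T_O$ is central.
\end{lem}
\begin{proof}
  Let $f$ be a chain map, in either direction, between $U\in\T_O$ and a
  complex $V$. We show that $f$ factors through $\T_O\wedge\thick V$.
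  After adding a direct summand to $U$ and replacing it by an isomorphic
  complex, we may assume that its terms only involve sets
  $K\subseteq\pi^{-1}O$.

  Only finitely many $m_{y,z}$ occur in $f$ and in the differentials of
  $U$ and $V$. For each of them, $y$ and $z$ lie both in $\pi^{-1}O$ or
  both outside. Choose a compact open $K_0\subseteq\pi^{-1}O$ containing
  the sets $K$ that occur in $U$, and all of these points $y,z$ that lie
  in $\pi^{-1}O$. Then $e=\smatrix{e_{K_0}&0\\0&e_{K_0}}$ commutes with
  all entries of $f$ and of the differentials. So left multiplication
  by $e$ gives idempotent endomorphisms of $U$ and $V$ that are
  compatible with $f$, and it is the identity on $U$. Thus $f$ factors
  through the direct summand $eV$ of $V$, which belongs to $\T_O$.
\end{proof}

\subsection*{The centre}

\begin{thm}\label{th:spaces}
  The assignment $O\mapsto\T_O$ is an isomorphism
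  $\Omega S\to Z(\Thick\T)$.
\end{thm}
\begin{proof}
  The functors $\varepsilon_{y,y}$ show that $P_K\in\T_O$ if and only if
  $K\subseteq\pi^{-1}O$. Hence $\T_O\subseteq\T_{O'}$ if and only if
  $O\subseteq O'$. In view of Lemma~\ref{le:open-central} it remains to
  show that each central $\U$ is of the form $\T_O$.

  Let $\calP$ and $\Q$ be the thick subcategories generated by all $P_K$
  and by all $Q_K$, respectively. Each object of $\calP$ is a finite
  direct sum of suspensions of objects $P_K$. Indeed, finitely many
  elements of $R$ are constant on the parts of a finite partition of
  their support into compact open sets. So there is an open
  $O_1\subseteq\tilde S$ such that $\U\wedge\calP$ is generated by the
  $P_K$ with $K\subseteq O_1$. In the same way $\U\wedge\Q$ is given by
  an open set $O_2$.

  Let $\pi y=\pi z$ and suppose $z\in O_2$. Choose compact open sets
  with $y\in K$ and $z\in K'\subseteq O_2$. Then
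  $m_{y,z}\colon Q_{K'}\to P_K$ factors through $\U\wedge\calP$. So
  $\varepsilon_{y,z}$ does not annihilate $\U\wedge\calP$, and this means
  $y\in O_1$. Symmetrically, $y\in O_1$ implies $z\in O_2$. It follows
  that $O_1=O_2=\pi^{-1}O$ for a subset $O\subseteq S$, which is open as
  $\pi$ is a quotient map. Finally, $\T=\calP\vee\Q$ and
  Lemma~\ref{le:distributive} yield
  $\U=(\U\wedge\calP)\vee(\U\wedge\Q)=\T_O$.
\end{proof}

\begin{cor}\label{co:Hausdorff}
  A Hausdorff space is a central spectrum if and only if it is compactly
  generated.
\end{cor}
\begin{proof}
  Hausdorff spaces are sober, so one implication follows from the
  theorem. Conversely, suppose that a central spectrum $S'$ is
  Hausdorff, and let $S\subseteq S'$ be the subspace from
  Proposition~\ref{pr:compact}. Restriction $\Omega S'\to\Omega S$ is
  injective and the points of $S'$ are closed. Hence $S=S'$. Thus $S'$
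  is a quotient of the disjoint union of the compact Hausdorff spaces
  $S_\C$.
\end{proof}

\section{The lattice of thick subcategories}\label{se:lattices}

Fix a field $k$ and an algebraic lattice $L$. We first build a category
whose objects carry supports in $L$. Then we enlarge it until objects
with the same support generate each other.

\subsection*{Models}

A \emph{support} on a triangulated category $\T$ assigns to each object
$X$ an element $\sigma X\in L$ such that
\[\T_a:=\{X\in\T\mid\sigma X\le a\}\]
is thick for all $a\in L$. Equivalently, $\sigma 0=0$, and
$X\in\thick(X_1,X_2)$ implies $\sigma X\le\sigma X_1\vee\sigma X_2$. In
particular $\sigma(X_1\oplus X_2)=\sigma X_1\vee\sigma X_2$. The objects
of $\T_0$ are called \emph{null}.

All dg categories are small, $k$-linear, and closed under finite direct
sums, shifts and cones. A \emph{model} is a dg category $\bfC$ together
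with a support $\sigma$ on $\T=H^0\bfC$ whose values are compact. An
\emph{extension} is a model $(\bfC',\sigma')$ that contains $\bfC$ as a
full dg subcategory and such that $\sigma'$ restricts to $\sigma$. We
then write $\T'=H^0\bfC'$. The union of a chain of extensions is again
a model.

A model is \emph{saturated} if every compact element of $L$ is a value
of $\sigma$, and if $\sigma X\le\sigma Y$ implies
$X\in(\thick Y)\vee\T_0$.

\begin{lem}\label{le:saturated}
  For a saturated model, $a\mapsto\T_a/\T_0$ is an isomorphism
  $L\to\Thick(\T/\T_0)$.
\end{lem}
\begin{proof}
  Each $a\in L$ is the join of the $\sigma X$ with $X\in\T_a$. So
  $\T_a\subseteq\T_b$ if and only if $a\le b$. Given a thick subcategory
  $\U\supseteq\T_0$, set $a=\bigvee_{Y\in\U}\sigma Y$. This join is
  directed. For $X\in\T_a$ compactness gives $Y\in\U$ with
  $\sigma X\le\sigma Y$, and then $X\in\U$. Thus $\U=\T_a$.
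\end{proof}

\subsection*{Comma categories}

For a dg functor $G\colon\bfA\to\bfC$ let $\bfC[G]$ be the usual gluing
of $\bfA$ and $\bfC$ along $G$; cf.\ \cite[\S4]{KL2015}. Its objects are
triples $E=(A,X,\phi)$ with $\phi\colon GA\to X$ closed of degree zero.
As a graded vector space,
\[\Hom(E,E')=\Hom(A,A')\oplus\Hom(X,X')\oplus\Hom(GA,X')[-1].\]
A closed morphism of degree zero consists of closed morphisms
$\alpha\colon A\to A'$ and $g\colon X\to X'$ together with a homotopy
between $g\phi$ and $\phi'G(\alpha)$. Sums, shifts and cones are formed
componentwise. We identify $\bfC$ with the full subcategory of triples
$(0,X,0)$. On homotopy categories we have the following.
\begin{enumerate}
\item[(G1)] The objects $A$, $X$ and $\cone\phi$ are exact functors of
  $E$, and $\phi$ is natural.
\item[(G2)] The functor $A\mapsto(A,0,0)$ is exact, and for each $E$
  there is an exact triangle $X\to E\to(A,0,0)\to\Si X$.
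\end{enumerate}

Let $\bfV$ be the dg category of finite dimensional complexes whose
terms are standard spaces $k^n$. Each object $Y\in\bfC$ yields a dg
functor $-\otimes Y\colon\bfV\to\bfC$. We identify $H^0\bfV$ with the
category of finite dimensional graded vector spaces by taking
cohomology.

From now on set $\bfA=\bfV[\id]$. Its objects are chain maps
$A=(A_1\to A_2)$, and we write $A_3$ for the cone. The objects
\[B_1=(k\to0),\qquad B_2=(k\xto{\id}k),\qquad B_3=(0\to k)\]
fit into a non-split exact triangle $B_3\to B_2\to B_1\to\Si B_3$.

\subsection*{Adjoining a triangle}

The following is the key step.

\begin{prop}\label{pr:triangle}
  Let $Y_1,Y_2,Y_3$ be objects of a model $(\bfC,\sigma)$ that have the
  same support. There is an extension $(\bfC',\sigma')$ with the
  following properties.
  \begin{enumerate}
  \item The object $Y_2$ belongs to $\thick(Y_1,Y_3)\vee\T'_0$.
  \item Each value of $\sigma'$ is a value of $\sigma$.
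  \item A morphism in $\T$ that factors through $\T'_0$ factors through
    $\T_0$.
  \end{enumerate}
\end{prop}
\begin{proof}
  For $A\in\bfA$ set $H(A)=\bigoplus_{j=1}^3H^*(A_j)$. The maps in the
  long exact cohomology sequence give a natural endomorphism $d$ of
  $H(A)$ with $\Ker d=\Img d$. So we view $H(A)$ as an acyclic
  differential vector space. Set $K_j(A)=H^*(A_j)\cap\Ker d$.

  Let $\bfC'=\bfC[G]$ for the dg functor
  $G(A)=\bigoplus_{j}A_j\otimes Y_j$. In $\T$ we have a natural morphism
  \[P(A):=\bigoplus_jK_j(A)\otimes Y_j\lto
    \bigoplus_jH^*(A_j)\otimes Y_j\cong G(A).\]
  For $E=(A,X,\phi)$ let $\psi_E\colon P(A)\to X$ be its composite with
  $\phi$, and define
  \[\sigma'E:=\sigma(\cone\psi_E).\]
  Then $\sigma'$ restricts to $\sigma$ and satisfies (2).

  We show that $\sigma'$ is a support. Fix $a\in L$ and work in the
  quotient $\T/\T_a$. An object $E$ lies in $\T'_a$ if and only if
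  $\psi_E$ is invertible there. The morphism $\psi_E$ is natural in $E$,
  and it is compatible with finite sums and suspensions. So it suffices
  to consider an exact triangle $E\to E'\to E''\to\Si E$ with $\psi_E$
  and $\psi_{E'}$ invertible, and to show that $\psi_{E''}$ is
  invertible. The $Y_j$ have the same support, so in $\T/\T_a$ they are
  all zero or all non-zero. In the first case $P=0$. Then $X=0=X'$ and
  therefore $X''=0$, as required.

  Suppose that all $Y_j$ are non-zero. Let $(\alpha,g)$ be the
  components of $E\to E'$ and set $h=H(\alpha)$. We claim that
  \begin{equation}\label{eq:claim}
    h(H^*(A_j))\cap K_j(A')=h(K_j(A))\qquad\text{for all }j.
  \end{equation}
  Otherwise there is $x\in H^n(A_j)$ such that $hx$ lies in $K_j(A')$
  but not in $h(K_j(A))$. Choose a linear form on the degree $n$ part of
  $K_j(A')$ that takes $hx$ to $1$ and vanishes on the image of
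  $K_j(A)$. It induces a morphism $\lambda\colon P(A')\to\Si^{-n}Y_j$
  with $\lambda P(\alpha)=0$. For $\rho=\lambda\psi_{E'}^{-1}$ we get
  \[\rho g\psi_E=\rho\psi_{E'}P(\alpha)=0,\]
  and hence $\rho g=0$. On the other hand, $x$ induces a morphism
  $x\otimes1\colon\Si^{-n}Y_j\to G(A)$, and as $hx\in K_j(A')$ we have
  \[\rho g\phi(x\otimes1)=\rho\phi'(hx\otimes1)
    =\rho\psi_{E'}(hx\otimes1)=\lambda(hx\otimes 1)=\id.\]
  This contradicts $Y_j\neq0$ and proves \eqref{eq:claim}.

  By \eqref{eq:claim}, each cycle in $\Img h$ is the image of a cycle,
  and hence of a boundary, in $H(A)$. So $\Img h$ is acyclic. Now
  consider the exact sequence
  \[H(A)\xto{\ h\ }H(A')\lto H(A'')\lto H(\Si A)\lto H(\Si A').\]
  All terms and the first image are acyclic, and therefore all four
  images are acyclic. Taking cycles preserves short exact sequences of
  acyclic objects. Thus
  \[K_j(A)\lto K_j(A')\lto K_j(A'')\lto K_j(\Si A)\lto K_j(\Si A')\]
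  is exact for each $j$. Exact sequences of graded vector spaces split.
  So the corresponding five term sequence of objects $P(-)$ becomes
  exact after applying $\Hom(W,-)$, for any $W\in\T/\T_a$. We compare it
  via $\psi$ with $X\to X'\to X''\to\Si X\to\Si X'$. The five lemma and
  Yoneda's lemma show that $\psi_{E''}$ is invertible. Thus $\sigma'$ is
  a support.

  For (1) observe that $K_j(B_j)=k$, and $K_i(B_j)=0$ for $i\neq j$. So
  $P(B_j)=Y_j$, and this is a direct summand of $G(B_j)$ in $\T$. Let
  $\phi_j\colon G(B_j)\to Y_j$ represent a retraction. Then
  $(B_j,Y_j,\phi_j)$ is null, and (G2) gives $(B_j,0,0)\cong\Si Y_j$ in
  $\T'/\T'_0$. The triangle formed by the $B_j$ therefore yields an
  exact triangle $Y_3\to Y_2\to Y_1\to\Si Y_3$ in $\T'/\T'_0$.

  For (3) suppose that $f\colon U\to V$ in $\T$ factors through a null
  object $E=(A,X,\phi)$. Then $f$ factors through a morphism
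  $g\colon X\to V$ with $g\phi=0$. Thus $g\psi_E=0$, and $g$ factors
  through $\cone\psi_E\in\T_0$.
\end{proof}

\subsection*{Realisation}

Any model has extensions that perform the following tasks. Once a task
is done, it remains done in all further extensions.
\begin{enumerate}
\item[(T1)] \emph{Given a compact $c\in L$, make it a value of
    $\sigma$.} Pass to $\bfC\times\bfV$. Give $(X,A)$ the support
  $\sigma X$ if $A$ is acyclic, and $\sigma X\vee c$ otherwise.
\item[(T2)] \emph{Given $X,Y$ with $\sigma X\le\sigma Y$, put $X$ into
    $(\thick Y)\vee\T_0$.} Apply Proposition~\ref{pr:triangle} to
  $Y_1=Y_3=Y$ and $Y_2=X\oplus Y$.
\end{enumerate}

\begin{thm}\label{th:lattices}
  Every algebraic lattice $L$ is isomorphic to the lattice of thick
  subcategories of an essentially small $k$-linear triangulated
  category.
\end{thm}
\begin{proof}
  Let $\bfC_0$ be the zero model. Given $\bfC_n$, well order the set of
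  all tasks (T1) and all tasks (T2) for objects of $\bfC_n$. Perform
  them one after another, taking unions at limit ordinals, and call the
  result $\bfC_{n+1}$. The model $\bigcup_n\bfC_n$ is saturated, so
  Lemma~\ref{le:saturated} applies.
\end{proof}

\section{Central elements}\label{se:central}

We keep the setting of \S\ref{se:lattices} and ask which elements of $L$
can be made central. By Proposition~\ref{pr:gluing} they have to be
gluing elements.

\subsection*{Adjoining a factorisation}

Call a model \emph{finite} if $\sigma$ takes only finitely many values.

\begin{prop}\label{pr:factor}
  Let $a,b\in L$ be a gluing pair and $f\colon U\to V$ a morphism in a
  finite model, with $\sigma U\le a$ and $\sigma V\le b$. There is a
  finite extension in which $f$ factors through $\T'_{a\wedge b}$. If
  $a\wedge b$ is compact and non-zero, we can arrange that each object
  of $\T'_0$ is isomorphic to one in $\T_0$.
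\end{prop}
\begin{proof}
  Set $m=a\wedge b$ and choose an exact triangle
  $C\xto{g}U\xto{f}V\to\Si C$. Let $\bfC'=\bfC[G]$ for
  $G=-\otimes C\colon\bfV\to\bfC$. For $E=(A,X,\phi)$ we have
  $GA\in\T_{a\vee b}$, and therefore
  $\sigma X\vee a\vee b=\sigma(\cone\phi)\vee a\vee b$. As
  \eqref{eq:gluing} is bijective, there is a unique $\tau E\ge m$ with
  \[\tau E\vee a=\sigma X\vee a\qquad\text{and}\qquad
    \tau E\vee b=\sigma(\cone\phi)\vee b.\]
  The function $\tau$ takes finitely many values. Since
  \eqref{eq:gluing} is an isomorphism of posets, (G1) shows that
  \begin{equation}\label{eq:tau}
    E\in\thick(E_1,E_2)\quad\implies\quad\tau E\le\tau E_1\vee\tau E_2.
  \end{equation}
  If $A$ is acyclic, then $E\cong X$ and $\tau E=\sigma X\vee m$.

  It remains to pass to compact values. For each value $t$ of $\tau$
  pick $E$ with $\tau E=t$. By compactness there is a compact $t^*\le t$
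  with $\sigma X\le t^*\vee a$ and $\sigma(\cone\phi)\le t^*\vee b$. The
  uniqueness of $\tau E$ gives $t^*\vee m=t$. Now set $\rho E=\sigma X$
  if $A$ is acyclic, and $\rho E=(\tau E)^*$ otherwise. Then $\rho$ takes
  finitely many values, all compact, and $\rho E\vee m=\tau E$. Thus
  there is a compact $w\le m$ such that for all values $x,y,z$ of $\rho$
  \begin{equation}\label{eq:w}
    x\le y\vee z\vee m\quad\implies\quad x\le y\vee z\vee w.
  \end{equation}
  If $m$ is compact we take $w=m$. Define $\sigma'E=\sigma X$ if $A$ is
  acyclic, and $\sigma'E=\rho E\vee w$ otherwise.

  To see that $\sigma'$ is a support, let $E\in\thick(E_1,E_2)$. If the
  first components of $E_1$ and $E_2$ are both acyclic, then so is that
  of $E$, and we use that $\sigma$ is a support. Otherwise
  \eqref{eq:tau} and \eqref{eq:w} give
  \[\sigma'E\le\rho E\vee w\le\rho E_1\vee\rho E_2\vee w
    =\sigma'E_1\vee\sigma'E_2.\]

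  The object $W=(k,U,g)$ satisfies $\tau W=m$, so $\sigma'W\le m$. A
  null homotopy of $fg$ yields a factorisation $U\to W\to V$ of $f$.
  Finally, if $w\neq0$ then the first component of any null object is
  acyclic.
\end{proof}

\begin{thm}\label{th:central}
  Suppose that $L$ has countably many compact elements, and let
  $D\subseteq L$ be a countable set of gluing elements. Then $L$ has a
  realisation in which all elements of $D$ are central.
\end{thm}
\begin{proof}
  Let $k$ be countable. We consider finite models with countably many
  objects and morphisms. Proposition~\ref{pr:factor} provides a third
  kind of task.
  \begin{enumerate}
  \item[(T3)] \emph{Given $u\in D$ and a morphism, in either direction,
      between $U\in\T_u$ and an object $V$, make it factor through
      $\T_{u\wedge\sigma V}$.}
  \end{enumerate}
  The constructions for (T1), (T2) and (T3) stay within our class of
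  models, and each such model poses countably many tasks. By a diagonal
  enumeration we get a sequence of extensions, starting from the zero
  model, in which every task posed at some stage is performed at a later
  one. The union is saturated, so $L\cong\Thick(\T/\T_0)$.

  Let $u\in D$ and $v\in L$. A morphism in $\T/\T_0$ between objects of
  $\T_u$ and $\T_v$ is represented by a fraction whose denominator has a
  null cone. So its numerator is a morphism in $\T$ between objects of
  $\T_u$ and $\T_v$. This factors through $\T_{u\wedge v}$ by (T3). Thus
  $\T_u/\T_0$ is central.
\end{proof}

\begin{cor}
  \begin{enumerate}
  \item Every countable algebraic lattice has a realisation whose centre
    is precisely the set of gluing elements.
  \item Every distributive algebraic lattice with countably many compact
    elements has a realisation in which all thick subcategories are
    central.
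  \end{enumerate}
\end{cor}
\begin{proof}
  For (1) let $D$ be the set of all gluing elements and use
  Proposition~\ref{pr:gluing}. For (2) let $D$ be the set of compact
  elements and use (K2).
\end{proof}

\subsection*{An obstruction}

We need Kuratowski's free set theorem \cite{Ku1951}. It says the
following for a set $I$ of cardinality $\aleph_2$. If $\Phi$ assigns a
finite subset of $I$ to each two-element subset, then there is a
three-element subset $J\subseteq I$ with $j\notin\Phi(J\setminus\{j\})$
for all $j\in J$.

Let $F$ be the free bounded lattice on generators $x_i$ with $i\in I$.
Its congruence lattice $\Con F$ is algebraic, and it is distributive
\cite{FN1942}. The compact elements are the finitely generated
congruences, so there are $\aleph_2$ of them. We write $\Theta(x,y)$ for
the congruence generated by a pair $(x,y)$.

\begin{thm}\label{th:aleph}
  In every realisation of $\Con F$ there are two thick subcategories
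  that do not commute.
\end{thm}
\begin{proof}
  Suppose that $\Thick\T\cong\Con F$ and that all pairs commute. Write
  $\sigma X$ for the compact congruence corresponding to $\thick X$. Set
  $a_i=\Theta(0,x_i)$ and $b_i=\Theta(x_i,1)$. Their join is the top
  element $1=\Theta(0,1)$, which is compact. Choose $X$ with
  $\sigma X=1$ and set $W=X\oplus\Si X$. Lemma~\ref{le:noether} yields
  exact triangles
  \[A_i\to W\to B_i\to\Si A_i\qquad\text{and}\qquad
    B'_i\to W\to A'_i\to\Si B'_i\]
  with $A_i,A'_i\in\T_{a_i}$ and $B_i,B'_i\in\T_{b_i}$. The element
  $s_i=\sigma A_i$ satisfies $s_i\vee b_i=1$. For $i\neq j$ choose
  compact congruences as follows.
  \begin{enumerate}
  \item $c_{ij}\le a_i\wedge a_j$ such that $A_i\to W\to A'_j$ factors
    through $\T_{c_{ij}}$.
  \item $d_{ij}\le b_i\wedge b_j$ such that $B'_i\to W\to B_j$ factors
    through $\T_{d_{ij}}$.
  \item $e_{ij}=\sigma(\cone(A_i\to W\to B_j))$. Clearly
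    $e_{ij}\le a_i\vee b_j$, and the octahedral axiom gives
    $e_{ij}\le b_i\vee a_j$.
  \end{enumerate}
  For distinct $i,j,l$ we claim that
  \begin{equation}\label{eq:triple}
    s_i\le c_{ij}\vee d_{jl}\vee e_{il}.
  \end{equation}
  Pass to the quotient of $\T$ given by the right hand side. There
  $A_i\to W$ factors through $B'_j\to W$ by (1). So $A_i\to W\to B_l$ is
  zero by (2). It is also invertible by (3), and therefore $A_i$
  vanishes. This proves the claim.

  Choose a finite set $\Phi\{i,j\}\subseteq I$ such that the congruences
  $s_i$, $c_{ij}$, $d_{ij}$, $e_{ij}$, and those with $i$ and $j$
  interchanged, are generated by pairs of lattice words in the $x_n$
  with $n\in\Phi\{i,j\}$. Let $J=\{i,j,l\}$ be given by Kuratowski's
  theorem. Let $M_3$ be the five-element lattice with three atoms
  $p_i,p_j,p_l$. Define $\pi\colon F\to M_3$ by $x_n\mapsto p_n$ for
  $n\in J$ and $x_n\mapsto0$ otherwise. A lattice homomorphism $\pi$
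  induces a join preserving map $\pi_*$, which sends a congruence to the
  one generated by its image.

  Define $\pi'\colon F\to\{0,p_i,p_j,1\}$ like $\pi$, except that
  $x_l\mapsto0$. Then $\pi'_*a_i=\pi'_*b_j$ and $\pi'_*a_j=\pi'_*b_i$
  are the kernels of the two projections of this four-element Boolean
  lattice, and their meet is zero. Thus $\pi'_*$ sends $c_{ij}$,
  $d_{ij}$ and $e_{ij}$ to zero. Also $\pi'_*s_i\neq0$, because
  $\pi'_*s_i\vee\pi'_*b_i=1$. Since $l\notin\Phi\{i,j\}$, the maps $\pi$
  and $\pi'$ agree on the chosen generators of these four congruences.
  So the same assertions hold for $\pi_*$. This argument applies to each
  ordered pair in $J$. Hence $\pi_*$ annihilates the right hand side of
  \eqref{eq:triple} but not the left hand side, a contradiction.
\end{proof}

\section{Examples}\label{se:examples}

The first example shows that Theorem~1(2) is stronger than spatiality,
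and that it needs an assumption on $T$.

\begin{exm}\label{ex:ultrafilter}
  Let $S=\mathbb N\cup\{p\}\subseteq\beta\mathbb N$ for a non-principal
  ultrafilter $p$. This Hausdorff space is not discrete, but its compact
  subsets are finite. So it is not compactly generated. By
  Corollary~\ref{co:Hausdorff}, the spatial frame $\Omega S$ is not of
  the form $Z(\Thick\T)$.

  On the other hand, for any space $S$ let $\T$ be the direct sum of
  copies of $H^0\bfV$ indexed by $S$. Then $\Thick\T$ is the power set of
  $S$, and all its elements commute. The sublattice $T=\Omega S$
  satisfies $Z(T)=\Omega S$.
\end{exm}

Next we show that the conclusion of Theorem~1(2) does not characterise
the frames $Z(\Thick\T)$.

\begin{exm}
  Let $\U\subseteq\T$ be central and let $\U'$ be central in
  $\Thick\U$. A morphism between objects of $\U'$ and of a thick
  subcategory $\V\subseteq\T$ factors through $\U\wedge\V$, and then
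  through $\U'\wedge\V$. Hence $Z(\Thick\U)$ is the interval $[0,\U]$ in
  $Z(\Thick\T)$. Now take $S=\mathbb N\cup\{p\}$ as in
  Example~\ref{ex:ultrafilter} and add a point whose only neighbourhood
  is the whole space. The resulting space is quasi-compact. Its frame
  has $\Omega S$ as a lower interval, so it is not of the form
  $Z(\Thick\T)$.
\end{exm}

Finally, there is a centre that does not come from any compactly
generated space.

\begin{exm}
  Let $S$ be the Cantor set and $L=\Omega S$. The compact elements are
  the countably many clopen sets. Let $F\subseteq L$ consist of the
  empty set and the dense open sets.

  We first show that $F$ is a centre. Run the construction from the
  proof of Theorem~\ref{th:central}, replacing (T3) by the following two
  tasks.
  \begin{enumerate}
  \item[(a)] Given non-empty clopen sets $c,c'$, pass to
    $\bfC\times\bfA$. The support of $(X,A)$ is $\sigma X$, joined with
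    $c$ if $H^*(A_1)\neq0$ and with $c'$ if $H^*(A_2)\neq0$. This creates
    a morphism $B_1\to\Si B_3$ between objects with supports $c$ and
    $c'$ that does not factor through a null object.
  \item[(b)] Given $f\colon U\to V$ and a non-empty clopen set $c$,
    apply Proposition~\ref{pr:factor}, including its last assertion,
    with $a=\sigma U\cup c$ and $b=\sigma V\cup c$. Then $f$ factors
    through an object with support in $(\sigma U\cap\sigma V)\cup c$.
  \end{enumerate}
  We obtain a realisation of $L$. Let $O$ be open and dense, and
  consider a morphism between objects $U$ and $V$ with
  $\sigma U\subseteq O$ and $\sigma V\neq\varnothing$. Applying (b) with
  $c\subseteq O\cap\sigma V$ shows that it factors through an object
  with support in $O\cap\sigma V$. Thus $O$ is central. If $O$ is
  non-empty and not dense, choose $c\subseteq O$ and $c'$ disjoint from
  $O$. The morphism from (a) does not factor through a null object at
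  any later stage. This is clear for products, and for the other steps
  it is part of Propositions~\ref{pr:triangle} and \ref{pr:factor}. So
  $O$ does not commute with $c'$. Hence the centre equals $F$.

  Suppose now that $F\cong\Omega S'$ for a compactly generated space
  $S'$. We have $\Pt F=S\cup\{\eta\}$ with a generic point $\eta$, and
  the proper closed subsets are the nowhere dense closed subsets of $S$.
  The canonical map $t\colon S'\to\Pt F$ induces a bijection on closed
  sets. In particular its image contains each closed point, and so it
  contains $S$. Fix a clopen set $K$ with $\varnothing\neq K\neq S$. No
  closed subset of $\Pt F$ meets $S$ in $K$. Therefore $t^{-1}K$ is not
  closed. Thus there is a continuous map $s\colon C\to\Pt F$ from a
  compact Hausdorff space such that $s^{-1}K$ is not closed.

  For closed $C'\subseteq C$ the set $s(C')\cap K$ is closed in the
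  usual topology of $K$. Indeed, let $y_n\in s(C')\cap K$ converge to
  $y$. The sets $N_m=\{y\}\cup\{y_n\mid n\ge m\}$ are closed and nowhere
  dense in $S$. So the sets $C'\cap s^{-1}N_m$ are closed, non-empty and
  decreasing, and a common point is mapped to $y$. Now let $z$ lie in
  the closure of $s^{-1}K$, and let $C'$ run through the closed
  neighbourhoods of $z$. By compactness of $K$, the sets $s(C')\cap K$
  have a common point $y$. The closed set $s^{-1}(y)$ meets every $C'$,
  so it contains $z$. Thus $s^{-1}K$ is closed, a contradiction.
\end{exm}

\end{document}
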